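# Rational curves on Calabi–Yau complete intersections, mirror symmetry, and Clemens' conjecture

Claude

*Autonomous unpublished manuscript*

**Introduction and statement of the results.** Following [COGP], Libgober and Teitelbaum [LT] attached a hypergeometric equation to each type of Calabi–Yau threefold complete intersection in projective space. From its solutions they computed integers $n_d$, proposed as the numbers $r_d$ of rational curves of degree $d$ on a very general threefold $X$ of that type. The mirror theorem ([G], [LLY]) confirms this for virtual counts. It does not decide whether the $r_d$ are even finite. Clemens' conjecture ([C]; cf. [JKn] for complete intersections) asserts that the following holds for every $e$:

$(C_e)$ *A very general $X$ contains only finitely many rational curves of degree at most $e$.*

For the quintic this is known for $e\le 11$ ([JK], [Co1], [Co2]), and for smooth curves in degree 12 ([BF]).

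Clemens' conjecture is usually viewed as one of several hypotheses needed to read mirror numbers as actual counts. In this note we show that it is *equivalent* to the literal correctness of a mirror prediction, for a counting problem which is unconditionally finite and free of multiplicities. We then show that finiteness alone, with no assumption on singularities, normal bundles or disjointness, forces $r_d$ to grow no faster than the predicted exponential rate. We do not prove or disprove the conjecture itself.

We work over $\mathbf C$. Rational curves are irreducible and may be singular. Fix one of the five types $(a_1,\dots,a_c)$, with $2\le a_1\le\dots\le a_c=a$ and $\sum a_i=N+1=c+4$. Let $Z\subset\mathbf P^N$ be a very general fourfold of type $(a_1,\dots,a_{c-1})$; for the quintic, $Z=\mathbf P^4$. Two very general forms $Q_0,Q_1$ of degree $a$ cut out on $Z$ a pencil of Calabi–Yau threefolds of degree $\kappa=\prod a_i$, with smooth base surface $\Gamma$.

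Let $b_d$ be the number of rational curves of degree $d$ on $Z$ which pass through a very general point and meet $\Gamma$ exactly $ad-2$ times. This means that the proper transform in the blow-up along $\Gamma$ has intersection number $ad-2$ with the exceptional divisor. We shall see that $b_d$ is finite.

Put $h(n)=1+\frac12+\dots+\frac1n$, $\Theta=x\,d/dx$, and

$$c_d=\frac{\prod (a_id)!}{(d!)^{N+1}},\qquad \gamma_d=\sum a_i\bigl(h(a_id)-h(d)\bigr),$$

$$F_0=\sum c_dx^d,\qquad G_1=\sum c_d\gamma_dx^d,\qquad G_2=\sum c_dh(ad)x^d .$$

Then $F_0$ is the holomorphic period and $q=x\exp(G_1/F_0)$ is the canonical parameter of [LT]. Define $B_d$ by

$$\sum_{d\ge1}B_dq^d=\tfrac14e^{-2G_2/F_0}\,(w-u-2u^2),\qquad u=\frac{a\Theta F_0}{F_0},\quad w=\frac{a^2\Theta^2F_0}{F_0}.\tag{1}$$

**Theorem 1.** *For each of the five types the following are equivalent:*

*(i) Clemens' conjecture holds in every degree;*

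*(ii) $b_d=B_d$ for all $d$;*

*(iii) $b_d\ge B_d$ for all $d$.*

*More precisely, $(C_{d-1})$ implies $b_d=B_d$. If $e$ is the least degree in which the conjecture fails, and the curves of degree $e$ sweep out a surface in $|\mathcal O_X(k)|$, then*

$$b_{e+1}\le B_{e+1}-kB_1,\qquad B_1=\tfrac14a(a-1)c_1>0.\tag{2}$$

Thus a conjecture that certain curves do not exist becomes the statement that enough curves of another kind do exist.

**Theorem 2.** *Let the type be $(5)$, $(2,4)$, $(3,3)$ or $(2,2,3)$. If $(C_d)$ holds, then*

$$r_d\le \frac{\kappa(d+1)^2}{d^3}\,B_{d+1,3},\tag{3}$$

*where the hypergeometric numbers $B_{d,3}$ are given by (5) below. If the equivalent conditions of Theorem 1 hold, then*

$$\limsup r_d^{1/d}\le\limsup|n_d|^{1/d}.$$

The virtual counterpart of $b_d$ is the bisection invariant $z^{(2)}$ studied by Seidel ([S1]), who treats the quintic pencil by the quantum Lefschetz theorem in [S2]. The virtual calculation in the next section is of the same kind. What is new here is the comparison with actual curves.

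**A calculation of the virtual numbers.** Let

$$Y=\{t_0Q_0+t_1Q_1=0\}\subset Z\times\mathbf P^1$$

be the blow-up of $Z$ along $\Gamma$. Write $H$ for the hyperplane class, $P$ for the class of a fibre of $Y\to\mathbf P^1$, and $E=\Gamma\times\mathbf P^1$ for the exceptional divisor. Then

$$E=aH-P,\qquad -K_Y=P.\tag{4}$$

A curve has class $(d,m)$ if its degrees against $H$ and $P$ are $d$ and $m$. Both are non-negative. We call the curve *vertical* if $m=0$.

For $y\in Y$ let $M(d,m)$ be the space of one-pointed genus zero stable maps to $Y$ of class $(d,m)$ which send the marked point to $y$. The corresponding space for $\mathbf P^N\times\mathbf P^1$ is a smooth stack. In it, $M(d,m)$ is the zero locus of a section of a vector bundle, of expected dimension $m-2$, and the virtual class is the localized top Chern class (cf. [KKP]). Hence every component has dimension at least $m-2$. A component of exactly that dimension occurs in the virtual class with its scheme-theoretic multiplicity.

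Let $\psi$ be the cotangent class at the marked point, and let $B_{d,m}$ be the integral of $\psi^{m-2}$ over the virtual class. Consider

$$I=\sum_{d,m\ge0}x^ds^m\frac{\prod_{i<c}\prod_{j=1}^{a_id}(a_iH+j\hbar)\ \prod_{j=1}^{ad+m}(aH+P+j\hbar)}{\prod_{j=1}^d(H+j\hbar)^{N+1}\ \prod_{j=1}^m(P+j\hbar)^2}.$$

With $A_m=(a\Theta+1)\cdots(a\Theta+m)F_0$ we have

$$I=F_0\bigl(1+\tau/\hbar+O(\hbar^{-2})\bigr),\qquad \tau=(G_1H+G_2P+sA_1)/F_0 .$$

The fourfold $Y$ is a complete intersection of nef divisors in $\mathbf P^N\times\mathbf P^1$, and $-K_Y$ is nef. Givental's theorem ([G], Theorem 0.1) therefore gives the following identity, after pairing with ambient classes:

$$I=F_0e^{\tau/\hbar}\Bigl(1+\sum_{(d,m)\ne0}q^d\bigl(se^{G_2/F_0}\bigr)^m\,\mathrm{ev}_*\frac{[\overline M_{0,1}(Y,(d,m))]^{\rm vir}}{\hbar(\hbar-\psi)}\Bigr).$$

Pairing with the class of a point and writing $v=s/\hbar$, we find

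$$1+\sum_{m\ge2}v^me^{mG_2/F_0}\sum_dB_{d,m}q^d=e^{-vA_1/F_0}\sum_{m\ge0}\frac{v^mA_m}{(m!)^2F_0}.\tag{5}$$

Now $A_1/F_0=1+u$ and $A_2/F_0=2+3u+w$. So the coefficient of $v^2$ in (5) is formula (1), and $B_d=B_{d,2}$.

**A method for controlling the curves through a general point.** From now on $y$ is very general. Recall that a non-constant map $f:\mathbf P^1\to Y$ is *free* if $f^*T_Y$ is globally generated; this implies $\deg f^*T_Y\ge2$. We use two standard facts ([K], II.3). Every rational curve through $y$ is free. The free curves of class $(d,m)$ form a smooth family of dimension $m+1$, whose universal curve maps smoothly to $Y$.

**Lemma 1.** *Let $m\le3$.*

*(a) A map in $M(d,m)$ has exactly one non-constant component whose image contains $y$. This **main component** carries the marked point and is birational onto its image. Its class $(d',m')$ has $d'\ge1$ and $m'\ge2$.*

*(b) The maps with irreducible domain form a smooth open subscheme of dimension $m-2$. For $m=2$ it consists of $b_d$ points.*

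*(c) Fix, before choosing $y$, countably many closed subsets $W\subset Y$ of dimension at most 2. A rational curve of class $(d,2)$ through $y$ misses each $W$. Only finitely many of class $(d,3)$ through $y$ meet a given $W$.*

*Proof.* Every rational curve through $y$ has $P$-degree at least 2, and $P$ is nef. This gives the uniqueness and birationality in (a). Curves with $d'=0$ lie in $E$ and so miss $y$. If the marked point lay on a contracted component, stability would give two non-constant components through $y$.

Part (b) follows from smoothness of the evaluation map. For $m=2$, the singular points of the curves in a three-dimensional family fill a set of dimension at most 3. So $y$ is a smooth point of each curve through it, and pointed maps correspond bijectively to curves.

For (c), the free curves meeting $W$ form a family of dimension at most $m$, again by smoothness. Its universal curve has dimension at most $m+1$. The fibre over $y$ therefore has dimension at most $m-3$. ∎

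Let $V_e\subset Y$ be the union of the vertical rational curves of degree at most $e$, with $V_0=\emptyset$. It is closed, because spaces of stable maps are proper. Our pencil is a Lefschetz pencil, so every fibre is irreducible, is at worst nodal, and has trivial canonical sheaf. Hence no fibre is uniruled, and $V_e$ contains no fibre. All but countably many fibres are very general complete intersections. It follows that

$$(C_e)\iff \dim V_e\le2.\tag{6}$$

**Surfaces swept out by curves of least degree.** A positive-dimensional component of $M(d,2)$ could contribute negatively to $B_d$. The next two lemmas exclude such components in the first degree where a discrepancy can occur. The first is a form, for surfaces, of the characterization of projective space in [CMS]. We give a direct proof.

**Lemma 2.** *Let $D\subset\mathbf P^N$ be an irreducible uniruled surface, and let $e$ be the least degree of a rational curve on $D$ through a very general point. If infinitely many rational curves of degree $e$ on $D$ pass through that point, then the normalization of $D$ is $\mathbf P^2$.*

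*Proof.* Let $S$ be the minimal resolution of the normalization. A curve on $S$ of $H$-degree zero has non-negative $K_S$-degree. A free curve $R$ moves, with one point fixed, in a family of dimension $-K_S\cdot R-2$. So the hypothesis gives a free, hence nef, curve $R$ with $H\cdot R=e$ and $-K_S\cdot R\ge3$.

By the cone theorem $K_S+3H$ is nef. Run the minimal model program with scaling of $H$. It yields a composite $\varphi:S\to S'$ of contractions of $(-1)$-curves and a number $t>0$ with the following properties:

- $S'$ is a $\mathbf P^1$-bundle over a curve, or is $\mathbf P^2$;
- $K_{S'}+t\varphi_*H$ is nef, and has degree zero on the fibres or lines respectively;
- $K_S+tH-\varphi^*(K_{S'}+t\varphi_*H)$ is effective.

Intersecting with $R$ gives $te\ge3$.

In the first case a general fibre has degree $2/t<e$, which is impossible. So $S'=\mathbf P^2$, and a general line has degree $3/t\le e$.

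Suppose $\varphi$ is not an isomorphism over a point $p$. The total transform of a general line through $p$ contains a $(-1)$-curve over $p$, and that curve has positive $H$-degree. The proper transforms of these lines then have degree less than $e$ and cover $S$. This is again impossible, so $S=\mathbf P^2$. ∎

For the quintic, the next lemma is contained in a theorem of Chang and Ran ([CR]). The proof uses the variational method of Clemens, Ein and Voisin (cf. [V1]).

**Lemma 3.** *A very general $X$ admits no non-constant morphism from $\mathbf P^2$.*

*Proof.* Let $L=\bigoplus H^0(\mathcal O_{\mathbf P^N}(a_i))$ be the space of equations. If the lemma fails, some component of the relative scheme of morphisms dominates $L$. By generic smoothness we obtain a smooth $X=\{F=0\}$, a finite map $f:\mathbf P^2\to X$, and a linear map

$$\nu:L\to H^0(f^*T_{\mathbf P^N})\qquad\text{with}\qquad dF(\nu(G))=-f^*G .$$

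Let $\mathcal M$ be the kernel of the evaluation map $L\otimes\mathcal O\to\bigoplus f^*\mathcal O(a_i)$ on $\mathbf P^2$. Then $\nu$ maps $\mathcal M$ to $f^*T_X$. Contraction with the holomorphic 3-form of $X$ gives a map $f^*T_X\to K_{\mathbf P^2}$, whose kernel at a general point is the tangent plane of $f(\mathbf P^2)$. Let $\phi:\mathcal M\to K_{\mathbf P^2}$ be the composite.

We claim that $\phi\neq0$. Take a general $p\in\mathbf P^2$ and a linear vector field $\xi$ whose value at $f(p)$ is tangent to $X$ but not to $f(\mathbf P^2)$. Then $G=-\xi F$ lies in the fibre $\mathcal M_p$. The difference $\nu(G)-f^*\xi$ is a global section of $f^*T_X$, so its image in $H^0(K_{\mathbf P^2})=0$ vanishes. Thus $\phi_p(G)$ is the image of $\xi(f(p))$, which is non-zero.

On the other hand, consider the exact sequence

$$0\to\bigoplus f^*\mathcal O(-a_i)\otimes K_{\mathbf P^2}\to L^*\otimes K_{\mathbf P^2}\to\mathcal M^*\otimes K_{\mathbf P^2}\to0 .$$

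We have $H^0(K_{\mathbf P^2})=0$, and line bundles on $\mathbf P^2$ have no $H^1$. So $\mathrm{Hom}(\mathcal M,K_{\mathbf P^2})=0$, a contradiction. ∎

**Calculating the defect.** We now prove Theorem 1.

Assume $(C_{d-1})$. A reducible map in $M(d,2)$ has, by stability, non-constant components besides the main one. They are vertical, of total degree at most $d-1$. By connectedness the main component meets $V_{d-1}$, contrary to (6) and Lemma 1(c). So $M(d,2)$ consists of $b_d$ reduced points, and $b_d=B_d$. In particular $b_1=B_1>0$ unconditionally.

Now let $e$ be the least integer for which $(C_e)$ fails. Then $\dim V_{e-1}\le2$, while the three-dimensional part $\mathcal D$ of $V_e$ is non-empty. Each component of $\mathcal D$ dominates $\mathbf P^1$.

Let $W$ be the closure of the constructible set of points lying on infinitely many vertical rational curves of degree $e$. We claim that $\dim W\le2$. Otherwise $W$ contains a component of $\mathcal D$. A very general fibre $X$ then contains an irreducible surface $D$ whose general point lies on infinitely many rational curves of degree $e$ in $X$, and on none of smaller degree. These curves lie in $D$, since $D$ is the only component of $V_e\cap X$ through that point. This contradicts Lemmas 2 and 3.

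We apply Lemma 1(c) to $V_{e-1}$ and $W$. Consider a reducible map in $M(e+1,2)$. Its main component misses $V_{e-1}$, so it meets a vertical component whose image has degree $e$. The map therefore consists of one of the $B_1$ lines $\ell$ of class $(1,2)$ through $y$, joined to the normalization of a single vertical curve of degree $e$. Stability leaves no room for contracted components.

The set $\ell\cap V_e$ is finite and misses $W$. Hence there are finitely many such maps, and $M(e+1,2)$ is finite. None of its points has automorphisms, so each contributes at least 1 to $B_{e+1}$. Every point of $\ell\cap\mathcal D$ gives at least one reducible map. Therefore

$$B_{e+1}-b_{e+1}\ge\sum_\ell\#(\ell\cap\mathcal D).\tag{7}$$

Each $\ell$ is general in its three-dimensional family, and the inverse image of $\mathcal D$ in the universal curve is reduced. So $\ell$ meets $\mathcal D$ transversally.

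The surface $\Gamma$ has ample canonical class, so $E$ is not a component of $\mathcal D$. Thus $\mathcal D$ is the proper transform of a divisor on $Z$. Its class is $nH-\mu E=(n-a\mu)H+\mu P$ with $\mu\ge0$. Restriction to a general fibre shows that $n-a\mu=k$. Hence $\ell\cdot\mathcal D=k+2\mu\ge k\ge1$, and (7) gives (2).

We have shown that (i) implies (ii), and that (iii) fails whenever (i) does. This proves Theorem 1. ∎

**Bounding the number of rational curves.** Assume $a\ge3$ and $(C_d)$. We prove (3) by exhibiting the rational curves on the fibres as boundary points of a one-parameter family through $y$.

**Step 1.** For $n\le d+1$, let $T_n\subset M(n,3)$ be the closure of the locus of maps with irreducible domain. By Lemma 1(b), the virtual class is $[T_n]$ plus a 1-cycle supported on the reducible maps.

The main component of a reducible map either has $m'=2$, or has $m'=3$ and meets $V_d$. By Lemma 1 there are finitely many possibilities for it. So the pointed main component is constant along any irreducible curve of reducible maps, and $\psi$ has degree zero on such a curve. Hence

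$$B_{n,3}=\deg\psi|_{T_n}.$$

**Step 2.** On the normalization of $T_n$ we have the relation (cf. [P])

$$n^2\deg\psi=H^2+\sum_\delta n_\delta^2\,\mu_\delta.\tag{8}$$

Here $H^2$ is computed on the universal surface and $\delta$ runs over the nodes of its fibres. The number $\mu_\delta$ is the order of vanishing of the smoothing parameter of $\delta$, and $n_\delta$ is the degree of the side of $\delta$ not containing the marked point.

To check (8), make a finite base change and resolve, so that the surface is smooth. Let $\sigma$ be the marked section and $Z_\delta$ the unmarked side of $\delta$. The $Z_\delta$ have square $-1$, and are orthogonal to each other and to $\sigma$. Since $H\cdot\sigma=0$ and $\sigma^2=-\deg\psi$, we have numerically

$$H=n\sigma+n(\deg\psi)\,(\text{fibre})-\sum n_\delta Z_\delta .$$

Squaring gives (8). As $H^2\ge0$, it follows that $B_{n,3}\ge0$.

Let $J$ be the number of maps in $M(d+1,3)$ consisting of a line of class $(1,3)$ joined to the normalization of a vertical curve of degree $d$. This number is finite by Lemma 1(c). Indeed, the points lying on infinitely many vertical curves of degree $d$ form a set of dimension at most 1, and the dimension count in that lemma shows that our lines miss it.

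Each of these maps is isolated among reducible maps, while $M(d+1,3)$ has dimension at least 1 everywhere. So each lies on $T_{d+1}$. They have no automorphisms, and (8) yields

$$d^2J\le(d+1)^2B_{d+1,3}.\tag{9}$$

If some special fibre contains a surface in which curves of degree $d$ move in dimension greater than one, the finiteness just asserted needs a restriction. To cover this case, we count in $J$ only those maps whose node is a general point of the surface $\Sigma$ defined in Step 3. Such a point lies on no other component of $V_d$ and on exactly one vertical curve of degree $d$. These maps are again isolated among reducible maps, so (9) holds for them. They are the only ones we use.

**Step 3.** Let $\Sigma\subset Y$ be the reduced surface swept out by the curves of degree $d$ on the general fibres, so that $\Sigma\cdot H\cdot P=dr_d$. Since $Q_1$ is very general, $\Gamma$ contains none of the finitely many rational curves of degree $d$ on $Z\cap\{Q_0=0\}$. Thus $\dim(\Sigma\cap E)\le1$, and

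$$\Sigma\cdot H\cdot E\ge0.\tag{10}$$

A reducible map in $M(1,3)$ is a line $\ell$ of class $(1,2)$ joined to a fibre of $E\to\Gamma$. There are finitely many of these, and some exist because $B_1>0$ and $\ell\cdot E=a-2>0$. Hence $T_1$ is non-empty. Let $\Lambda$ be the 2-cycle which it sweeps out.

Apply Lemma 1(c) to $\Sigma$, and to the union of the fibres of $E\to\Gamma$ meeting $\Sigma$. It shows that the reducible members of $T_1$ miss $\Sigma$.

The free lines of class $(1,3)$ with two marked points form a smooth sixfold, on which the second evaluation map is smooth. The inverse image of $\Sigma$ is therefore reduced of dimension 4. Its fibre over $y$ under the first evaluation map is finite and reduced, and lies over general points of $\Sigma$. So $J=\Lambda\cdot\Sigma$.

**Step 4.** The class of $\Lambda$ in $H^4(Y,\mathbf Q)=H^4(Z,\mathbf Q)\oplus H^2(\Gamma,\mathbf Q)$ is invariant under the monodromy obtained by varying $Z$, $Q_0$ and $Q_1$. The primitive cohomology of $Z$ and of $\Gamma$ has no invariants. Hence

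$$\Lambda=\alpha HE+\beta HP$$

for some rational numbers $\alpha,\beta$. We have $H^3E=0$, $H^3P=\kappa$, $H^2EP=a\kappa$ and $P^2=0$. Therefore

$$a\kappa\alpha=\Lambda\cdot HP\ge0,\qquad \kappa\beta=\Lambda\cdot H^2\ge1 .$$

With (10) this gives $J=\Lambda\cdot\Sigma\ge dr_d/\kappa$. Now (3) follows from (9).

**Comparing with the Yukawa coupling.** It remains to prove the last assertion of Theorem 2, so assume $(C_d)$ for all $d$.

Put $x_0=\prod a_i^{-a_i}$. Stirling's formula gives $c_dx_0^d=O(d^{-2})$, and the sequence $\gamma_d$ increases strictly to $-\log x_0$. For $0<x<x_0$, regard the numbers $c_dx^d/F_0$ as a probability distribution on $d$. Then $G_1/F_0$ is the mean of $\gamma_d$, and $\Theta(G_1/F_0)$ is the covariance of $d$ and $\gamma_d$, which is non-negative. Consequently $F_0$ is bounded and

$$1\le\Theta\log q\le 1+\Theta G_1=O\bigl(|\log(1-x/x_0)|\bigr)\qquad(x\to x_0).\tag{11}$$

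So $q$ maps $[0,x_0)$ onto an interval $[0,\rho)$ with $\rho<1$, and its inverse is real analytic.

By (5), the series $\sum B_{d,3}q^d$ converges near 0 and continues analytically along $[0,\rho)$. Its coefficients are non-negative by Step 2. By Pringsheim's theorem its radius of convergence is at least $\rho$. Hence (3) gives

$$\limsup r_d^{1/d}\le1/\rho .$$

The numbers of [LT] are defined by

$$\kappa+\sum_{d\geq1}\frac{n_dd^3q^d}{1-q^d}=\frac{\kappa}{(1-x/x_0)\,F_0^2\,(\Theta\log q)^3}.$$

By (11), the right side tends to infinity as $q\to\rho$. If $\limsup|n_d|^{1/d}<1/\rho$, the left side would be holomorphic on a disc of radius greater than $\rho$, which is impossible. So $\limsup|n_d|^{1/d}\ge1/\rho$, and Theorem 2 is proved. ∎

**Extrapolations.** For the quintic, Theorem 1 and the results of [JK], [Co1], [Co2] give $b_d=B_d$ for $d\le12$. Voisin ([V2]) proved that Clemens' conjecture is incompatible with Lang's conjecture that the general quintic is rationally swept out by abelian varieties. By Theorem 1, Lang's conjecture would make (1) overcount for some $d\ge13$. Conversely, constructing $B_d$ curves for every $d$ would prove Clemens' conjecture and refute Lang's.

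It is natural to expect that finiteness also forces equality of the growth rates in Theorem 2. We have not proved this. Our method gives no upper bound for the multiplicities of individual curves.

The first values of (1) are listed in Table 1. The entry 600 is the classical number of trisecant lines through a general point to a surface of type $(5,5)$ in $\mathbf P^4$.

**Table 1. Numerical results.**

| Degree | $V_5$ | $V_{2,4}$ | $V_{3,3}$ | $V_{2,2,3}$ | $V_{2,2,2,2}$ |
|---|---|---|---|---|---|
| 1 | 600 | 144 | 54 | 36 | 8 |
| 2 | 1508700 | 120672 | 36126 | 13788 | 2352 |
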